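\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\GG}{{\mathcal G}^s_{\rm b}}
\newcommand{\CIb}{C^\infty_{\rm b}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title[Optimal boundary spectral estimates]{Optimal boundary spectral estimates for semiclassical Gevrey operators}
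\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the spectrum free disc for semiclassical operators with Gevrey-$s$ symbols, at a nontrapping boundary point of the range of the principal symbol. For every principal symbol the optimal radius is of order $\Lambda(h^{1-1/s})$, where $\Lambda(\epsilon)$ is the largest gain of ellipticity produced by an escape function whose H\"older seminorm of exponent $1/s$ is at most $\epsilon$. The radius $h^{1-1/s}$ obtained by Xiong is the smallest that can occur. It improves by a power of $h$ at every point of finite type, and the optimal radius at a point of type two is $h^{2(s-1)/(3s-1)}$. We also sharpen the resolvent estimate in the disc.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the gap between the spectrum of a non-self-adjoint semiclassical operator and the boundary of the range of its principal symbol. The basic example is the operator $-h^2\partial_x^2+ix^2$ studied by Davies \cite{Da}, whose eigenvalues stay on the bisector of the quadrant filled by the symbol. In general the gap depends both on the regularity of the symbol and on the Hamilton flow. Our aim is to find its exact order in the Gevrey classes.

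Let $p\in\CIb(\RR^{2n})$, so that $p$ and all its derivatives are bounded, and write $p^w=p^w(x,hD)$ for its semiclassical Weyl quantization. Let $\Sigma(p)$ be the closure of the range of $p$ and let $\Sigma_\infty(p)$ be the set of limit values of $p$ at infinity. We consider a point $z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)$, so that $K=p^{-1}(z_0)$ is compact, and we assume that
\begin{equation}\label{pt}
dp\neq0\quad\text{on }K.
\end{equation}
Since $z_0$ is a boundary point, for each $\rho\in K$ there is $\theta(\rho)\in\RR$ such that $e^{-i\theta(\rho)}dp(\rho)$ is real. Denoting Hamilton vector fields by $H$, the nontrapping condition is
\begin{equation}\label{nt}
\text{for every }\rho\in K,\text{ the trajectory of }H_{\Re(e^{-i\theta(\rho)}p)}\text{ through }\rho\text{ leaves }K.
\end{equation}

Under these assumptions, Dencker, Sj\"ostrand and Zworski \cite{DSZ} showed that an operator $P$ with principal symbol $p$ has no spectrum in $|z-z_0|<Mh\log(1/h)$, for any fixed $M$ and small $h$. In the analytic case they obtained a disc independent of $h$. At a point of finite type $k$ (see below), Sj\"ostrand \cite{Sj}, improving on \cite{DSZ}, proved for smooth symbols that
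\begin{equation}\label{sj}
\|(P-z)^{-1}\|\le Ch^{-\frac{k}{k+1}}\exp\big(C|z-z_0|^{\frac{k+1}{k}}/h\big)
\end{equation}
when $|z-z_0|<M(h\log(1/h))^{k/(k+1)}$.

\medskip
For $s>1$, the Gevrey class $\GG=\GG(\RR^{2n})$ consists of the smooth functions for which
\[
\|a\|_{s,L}=\sup_{\beta\in\NN^{2n}}\frac{\|\partial^\beta a\|_{L^\infty}}{L^{|\beta|}\beta!^s}
\]
is finite for some $L>0$. A subset is called bounded if it is bounded for one of these norms. A semiclassical Gevrey operator with principal symbol $p\in\GG$ is an operator
\begin{equation}\label{P}
P=p^w+hr^w,
\end{equation}
where $r=r(\cdot;h)$ stays in a bounded subset of $\GG$. Building on the calculus of Hitrik, Lascar, Sj\"ostrand and Zerzeri \cite{HLSZ1,HLSZ2}, Xiong \cite{Xi} proved that under \eqref{pt} and \eqref{nt} such an operator has no spectrum in $|z-z_0|<h^{1-1/s}/C$, and that its resolvent is $\OO(1)\exp(Ch^{-1/s})$ there. The exponent $1-1/s$ also appears in Rouleux's work on resonances \cite{Ro1,Ro2}, and its optimality was inferred in \cite{Xi} from an example in that setting.

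We shall see that the optimal radius depends on $p$. To describe it, fix $q\in\CIb(\RR^{2n})$ such that
\begin{equation}\label{q}
q\ne0\ \text{ on }K,\qquad \Re\big(q(p-z_0)\big)\ge|p-z_0|^2\ \text{ on }\RR^{2n}.
\end{equation}
Such a multiplier exists by Lemma \ref{lem:q}. If $\Re(p-z_0)\ge0$, one can take $q=1+\overline{p-z_0}$. Set
\[
f=\Re\big(q(p-z_0)\big),\qquad g=\Im\big(q(p-z_0)\big),\qquad X=H_g.
\]
With $\alpha=1/s$ and $[G]_\alpha=\sup_{\rho\ne\rho'}|G(\rho)-G(\rho')|/|\rho-\rho'|^\alpha$, we define
\begin{equation}\label{Lambda}
\Lambda(\epsilon)=\sup\Big\{\inf_{\RR^{2n}}(f+XG)\ :\ G\in\CIb(\RR^{2n};\RR),\ [G]_\alpha\le\epsilon\Big\},
\qquad \Lambda_h=\Lambda(h^{1-\frac1s}).
\end{equation}
We show in Lemma \ref{lem:Lambda} that, for small $h$,
\begin{equation}\label{range}
C^{-1}h^{1-\frac1s}\le\Lambda_h\le Ch^{\frac{2(s-1)}{3s-1}}.
\end{equation}

\medskip
Our main result consists of the following two theorems.

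\begin{theo}\label{thm1}
Let $s>1$, let $p\in\GG$, and let $z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)$ satisfy \eqref{pt} and \eqref{nt}. For every bounded subset of $\GG$ there are $C,h_0>0$ such that, for $r$ in this set and $0<h<h_0$, the operator \eqref{P} satisfies
\[
\{z\in\CC:|z-z_0|<C^{-1}\Lambda_h\}\cap\sigma(P)=\emptyset .
\]
For $z$ in this disc we have, on $L^2(\RR^n)$,
\begin{equation}\label{res}
\|(P-z)^{-1}\|\le\frac{C}{h^{1/s}\Lambda_h}\exp\Big(\frac{C|z-z_0|}{h^{1/s}\Lambda_h}\Big).
\end{equation}
\end{theo}

\begin{theo}\label{thm2}
Let $p$ and $z_0$ be as in Theorem \ref{thm1}. Then there are $C,h_0>0$ and a bounded family $r(\cdot;h)\in\GG$ such that
\[
\dist\big(z_0,\sigma(p^w+hr^w)\big)\le C\Lambda_h,\qquad 0<h<h_0.
\]
There is also a symbol $r\in\GG$, independent of $h$, for which such an inequality holds along a sequence $h\to0$.
\end{theo}

\begin{remark}
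Theorem \ref{thm1} contains the main theorem of \cite{Xi}, because of \eqref{range}. The right hand side of \eqref{res} is always $\OO(h^{-1})\exp(\OO(1)|z-z_0|/h)$, so the bound stated in \cite{Sj} for smooth nontrapping symbols persists in the Gevrey disc. By Theorem \ref{thm2}, there is no symbol $p$ for which the order of the radius can be improved. In particular, that order does not depend on $q$. We do not determine the best constants, and an individual operator, for instance an analytic one, may have a larger gap.
\end{remark}

The next result evaluates $\Lambda_h$. Let $k$ be the supremum over $\rho\in K$ of the order of vanishing of $t\mapsto f(\exp(tX)\rho)$ at $t=0$. It is an even integer or $\infty$, and we call it the type of $z_0$. Put $\nu=1-1/s$.

\begin{theo}\label{thm3}
Let $p$ and $z_0$ be as in Theorem \ref{thm1}, and let $h$ be small.
\begin{itemize}
\item[(i)] If $K$ contains a nontrivial arc of a trajectory of $X$, then $\Lambda_h\asymp h^{1-1/s}$.
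\item[(ii)] If $k<\infty$, and $\vartheta>0$ is defined by $1/\vartheta=\sum_{j=1}^{k-1}(2/\nu)^j$, then
\[
C^{-1}h^{\frac{\nu}{1+\vartheta}}\le\Lambda_h\le Ch^{\frac{k\nu}{k+\nu}}.
\]
\item[(iii)] Suppose that $k<\infty$ and that near each point of $K$ there is a smooth real function $\varphi$ with $X\varphi>0$ and $f\ge|\varphi|^k$. This is automatic if $k=2$ or $n=1$. Then
\[
\Lambda_h\asymp h^{\frac{k(s-1)}{ks+s-1}},
\]
and \eqref{sj} holds in the whole disc $|z-z_0|<\Lambda_h/C$.
\end{itemize}
\end{theo}

Thus the radius $h^{1-1/s}$ is optimal in case (i), and is never optimal at a point of finite type. For $k=2$ and $s=2$, for instance, the correct radius is $h^{2/5}$ rather than $h^{1/2}$. The exponent in (iii) tends to $k/(k+1)$ as $s\to\infty$ and to $0$ as $s\to1$, in agreement with the smooth and analytic cases. When $n\geq2$, the exponent is in general not determined by $k$ and $s$; see Remark \ref{rem:ex}.

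\medskip
Like \cite{DSZ,Sj,Xi}, we prove the upper bounds with exponential weights on the FBI transform side. The additional ingredient is a Toeplitz identity, in the form used by Martinez \cite{Ma}, for weights that are only of size $h^{1-1/s}$ in the H\"older seminorm. Their gradients may be much larger than \cite{HLSZ1,Xi} allow. The reason why this is enough is already visible in the magnetic translation argument of \cite[Section 3]{HLSZ2}.

The same mechanism explains Theorem \ref{thm2}. A Gevrey perturbation can move a wave packet by a distance $d$ at the price of a factor $\exp(-c(d/h)^{1/s})$. Such jumps close pieces of trajectories into a cycle, and we show that a cycle with positive total gain produces an eigenvalue. If there is no such cycle, we construct an escape function. The first step uses a weak form of Rump's inequality for cycle products of a matrix \cite{Ru}. The second is the Ma\~n\'e potential construction of Lyapunov functions, as in Fathi and Pageault \cite{FP}. We prove the versions that we need.

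\medskip
Section \ref{sec2} treats Gevrey operators on spaces with H\"older weights. In Section \ref{sec3} we discuss escape functions and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Semiclassical Gevrey operators and H\"older weights}\label{sec2}

From now on $z_0=0$, the parameter $h$ is sufficiently small, and
\begin{equation}\label{scales}
\epsilon=h^{1-\alpha},\qquad \ell=\epsilon^{\frac1{2-\alpha}},\qquad\text{so that}\quad
\ell^2=\epsilon\ell^\alpha,\quad h\ll\ell^2\ll\epsilon\ll\ell .
\end{equation}
Since $\ell^2/h=h^{-1/(2s-1)}$, any fixed power of $1/h$ is smaller than $e^{\ell^2/h}$.

For $\rho=(x,\xi)$ let
\[
\phi_\rho(y)=(\pi h)^{-\frac n4}e^{\frac ih\xi\cdot(y-\frac x2)-\frac{|y-x|^2}{2h}},\qquad
Tu(\rho)=(2\pi h)^{-\frac n2}\langle u,\phi_\rho\rangle .
\]
The FBI transform $T:L^2(\RR^n)\to L^2(\RR^{2n})$ is an isometry. If $\Omega$ is contained in a fixed ball, then
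\begin{equation}\label{expand}
T^*\one_\Omega Tu=\int_\Omega c(\rho)\phi_\rho\,d\rho,\qquad \|c\|_{L^1}\le Ch^{-n/2}\|u\|.
\end{equation}
For $G\in\CIb(\RR^{2n};\RR)$, we write $(\cdot,\cdot)_G$ and $\|\cdot\|_G$ for the scalar product and norm of $L^2(\RR^{2n},e^{-2G/h}d\rho)$, and we set $\|u\|_G=\|Tu\|_G$ for $u\in L^2(\RR^n)$. We call $G$ \emph{admissible} if
\[
[G]_\alpha\le\delta\epsilon,\qquad\|\nabla G\|_{L^\infty}\le\ell,\qquad\|\nabla^2G\|_{L^\infty}\le1,
\]
where $\delta>0$ is the constant of the next proposition. We have $|T\phi_\rho(\rho')|=(2\pi h)^{-n/2}e^{-|\rho-\rho'|^2/4h}$ and $|G(\rho)-G(\rho')|\le2\ell^2+|\rho-\rho'|^2/8$ for admissible $G$. Hence
\begin{equation}\label{coh}
\|\phi_\rho\|_G\le Ce^{(2\ell^2-G(\rho))/h},\qquad
|\langle u,\phi_\rho\rangle|\le\|u\|_G\|\phi_\rho\|_{-G}\le Ce^{(2\ell^2+G(\rho))/h}\|u\|_G .
\end{equation}

\begin{prop}\label{prop:T}
Let $a$ belong to a bounded subset of $\GG$. There are $\delta,C>0$, depending only on this set, such that the following holds for all admissible $G$, all $u\in\mathscr S(\RR^n)$ and all $\psi\in W^{1,\infty}(\RR^{2n})$. With $d_G=h^{1/2}+\|\nabla G\|_{L^\infty}$ and $a_G=a+\nabla a\cdot\nabla G-iH_aG$, we have
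\begin{gather}
\|a^wu\|_G\le C\|u\|_G,\label{Ta}\\
\|Ta^wu-aTu\|_G\le Cd_G\|u\|_G,\label{Tb}\\
\big|(\psi Ta^wu,Tu)_G-(\psi a_GTu,Tu)_G\big|\le Cd_G^2\|\psi\|_{W^{1,\infty}}\|u\|_G^2.\label{Tc}
\end{gather}
The last two estimates remain valid if an affine function with bounded gradient is added to $a$.
\end{prop}

\begin{proof}
Let $J(x,\xi)=(\xi,-x)$, so that $H_a=J\nabla a$, and consider the vector of symmetric operators $Z=-\rho/2-JhD_\rho$ on $\RR^{2n}$. Direct computations give
\begin{equation}\label{Z}
T\circ(y,hD_y)=(\rho+Z)\circ T,\qquad(1-iJ)ZT=0,\qquad[Z,\chi]=ihJ\nabla\chi,
\end{equation}
where $\chi$ is any function of $\rho$. The operators $Q_j=Z_j-iZ_{n+j}$, $1\le j\le n$, commute with each other, and satisfy $Q_jT=0$ and $[Q_j,Q_k^*]=2h\delta_{jk}$. In particular $\|Q_j^*V\|^2=\|Q_jV\|^2+2h\|V\|^2$, and therefore
\[
\|Z_kV\|\le\max_j\|Q_jV\|+h^{1/2}\|V\|.
\]
For $V=e^{-G/h}Tu$ we have $Q_jV=c_jV$, with $c_j$ linear in $\nabla G$, and $Q_kQ_jV=(c_jc_k+\OO(h))V$. We apply the preceding inequality once or twice, and use $e^{-G/h}Ze^{G/h}=Z+iJ\nabla G$. This gives
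\begin{equation}\label{ZZ}
\|Z_jTu\|_G\le Cd_G\|u\|_G,\qquad\|Z_jZ_kTu\|_G\le Cd_G^2\|u\|_G.
\end{equation}

For $0\le\theta\le1$, let $\Op_\theta(a)$ be the semiclassical Weyl quantization on $\RR^{2n}$ of the symbol $(\rho,\rho^*)\mapsto a((1-\theta/2)\rho-\theta J\rho^*)$. Since $\eta\cdot\rho$ commutes with $\eta\cdot Z$, we have $\Op_\theta(e^{i\eta\cdot\rho})=e^{i\eta\cdot\rho}e^{i\theta\eta\cdot Z}$. Consequently
\[
\Op_0(a)=a,\qquad\Op_1(a)T=Ta^w,\qquad\partial_\theta\Op_\theta(a)=\sum_j\Op_\theta(\partial_ja)Z_j .
\]
These identities hold for exponentials, hence for all our symbols by Fourier inversion and weak continuity. Taylor's formula in $\theta$ yields
\begin{equation}\label{taylor}
Ta^wu=aTu+\nabla a\cdot ZTu+\sum_{j,k}\int_0^1(1-\theta)\Op_\theta(\partial_j\partial_ka)Z_jZ_kTu\,d\theta .
\end{equation}

We claim that $\Op_\theta(a)$ is uniformly bounded for $\|\cdot\|_G$ when $a$ stays in a bounded subset of $\GG$. Let $a=\sum_{j\ge0}a_j$ be a Littlewood--Paley decomposition, with $\widehat{a_j}$ supported in $|\eta|\le2^{j+1}$. Bernstein's inequalities and the Gevrey bounds give $\|a_j\|_{C^N}\le C_N\exp(-c2^{j\alpha})$. By the Calder\'on--Vaillancourt theorem, $\Op_\theta(a_j)$ has norm at most $C\exp(-c2^{j\alpha})$ on $L^2$. Its kernel is supported in $|\rho-\rho'|\le2^{j+1}h$. Divide $\RR^{2n}$ into cubes of side $2^{j+1}h$. On the union of two adjacent cubes, $G/h$ oscillates by at most $C\delta\epsilon(2^jh)^\alpha/h=C\delta2^{j\alpha}$. The weighted norm of $\Op_\theta(a_j)$ is therefore at most $C\exp((C\delta-c)2^{j\alpha})$, which is summable for small $\delta$. This proves the claim and \eqref{Ta}. The claim also applies to the second derivatives of $a$, so \eqref{Tb} follows from \eqref{ZZ} and \eqref{taylor}.

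For \eqref{Tc}, it remains to compute the contribution of $\nabla a\cdot ZTu$. Put $Z^+=\frac12(1+iJ)Z$. By \eqref{Z}, we have $ZTu=Z^+Tu$, and the adjoints of the components of $Z^+$ annihilate $Tu$. Hence
\[
(\psi\nabla a\cdot ZTu,Tu)_G=-\sum_j\int\big[Z_j^+,\psi\,\partial_ja\,e^{-2G/h}\big]\,|Tu|^2\,d\rho .
\]
We have $[Z^+,e^{-2G/h}]=-(1+iJ)\nabla G\,e^{-2G/h}$, and the commutators with $\psi\,\partial_ja$ are $\OO(h)\|\psi\|_{W^{1,\infty}}$. Since $\nabla a\cdot J\nabla G=-H_aG$, we obtain \eqref{Tc}. For an affine symbol, \eqref{taylor} holds without remainder and the same argument applies.
\end{proof}

We shall extend these estimates by density without further comment. Fix $\zeta\in C^\infty(\RR;[0,1])$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $F$ be a smooth map whose derivatives of positive order are bounded. By \eqref{scales}, the weight
\begin{equation}\label{bump}
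G=-M_1\ell^2\,\zeta\big(|F|/(N\ell)\big)
\end{equation}
satisfies $[G]_\alpha\le CM_1N^{-\alpha}\epsilon$, $|\nabla G|\le CM_1\ell/N$ and $|\nabla^2G|\le CM_1/N$. It is thus admissible when $N$ is large in terms of $M_1$.

\begin{lemma}\label{lem:coh}
Let $a$ belong to a bounded subset of $\GG$.
\begin{itemize}
\item[(a)] For every $M_1$ there is $N$ such that $\|\one_{\{|\cdot-\rho|\ge N\ell\}}Ta^w\phi_\rho\|\le e^{-M_1\ell^2/h}$.
\item[(b)] If $a$ vanishes in a ball of fixed radius about $\rho$, then $\|a^w\phi_\rho\|\le e^{-c\epsilon/h}$ for some $c>0$.
\item[(c)] For every $\delta_1>0$ there is $L$ such that the Weyl symbol $W_{\rho,\rho'}$ of $u\mapsto\langle u,\phi_{\rho'}\rangle\phi_\rho$ satisfies
\[
\|W_{\rho,\rho'}\|_{s,L}\le C\exp\big(\delta_1(\epsilon|\rho-\rho'|^\alpha+\ell^2)/h\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{coh} and \eqref{Ta}, with a weight \eqref{bump} in which $F=\cdot-\rho$. Up to a constant factor of modulus one,
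\[
W_{\rho,\rho'}(\omega)=2^n\exp\Big(-\frac1h\Big|\omega-\frac{\rho+\rho'}2\Big|^2+\frac ih\,\omega\cdot J(\rho-\rho')\Big).
\]
In case (b), it follows that $\langle a^w\phi_\rho,\phi_{\rho'}\rangle=(2\pi h)^{-n}\int aW_{\rho,\rho'}$ is $\OO(e^{-c/h})$ for $\rho'$ in the ball. Outside the ball, we use \eqref{coh} and \eqref{Ta} with $G=-c\epsilon\chi$. Here $c$ is small, and $\chi$ vanishes at $\rho$ and equals $1$ outside the ball.

For (c), let $j=|\beta|$. Leibniz' formula gives $|\partial^\beta W_{\rho,\rho'}|\le C^{j+1}((j/h)^{1/2}+|\rho-\rho'|/h)^j$. We have $(j/h)^{1/2}\le\ell/h$ if $j\le\ell^2/h$, and $(j/h)^{1/2}\le j^s$ otherwise. Hence
\[
|\partial^\beta W_{\rho,\rho'}|\le C^{j+1}\max(j^s,\lambda)^j,\qquad\lambda=(\ell+|\rho-\rho'|)/h.
\]
It remains to note that $(C\lambda/L)^j/j!^s\le\exp(s(C\lambda/L)^\alpha)$ and $\lambda^\alpha\le(\ell^2+\epsilon|\rho-\rho'|^\alpha)/h$.
\end{proof}

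\section{Escape functions and Proof of Theorem \ref{thm1}}\label{sec3}

We use the Gevrey preparation theorem in the following form, derived in \cite[Section 4]{Xi} from Bronshtein's division theorem \cite{Br}. If $F(\tau,y)$ is a complex-valued Gevrey-$s$ function near $0\in\RR\times\RR^d$, with $F(0)=0$ and $\partial_\tau F(0)\neq0$, then $F=\kappa(\tau,y)(\tau+\lambda(y))$ near $0$, where $\kappa$ and $\lambda$ are Gevrey-$s$ and $\kappa(0)\ne0$.

Let $\rho_0\in K$. Choose affine symplectic coordinates $(t,\tau,w)\in T^*\RR\times T^*\RR^{n-1}$, centered at $\rho_0$, in which $dp(\rho_0)$ is a multiple of $d\tau$. Treating $\Re z$ and $\Im z$ as additional variables, we obtain
\begin{equation}\label{prep}
p-z=\kappa_z(t,\tau,w)\big(i\tau+b_z(t,w)\big),\qquad\kappa_z\ne0,
\end{equation}
near $\rho_0$ and for small $z$, with $\kappa$ and $b$ Gevrey-$s$ in all variables. The next lemma is a variant of \cite[Lemma 4.1]{DSZ}.

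\begin{lemma}\label{lem:q}
There exists $q\in\CIb(\RR^{2n})$ satisfying \eqref{q}.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many boxes $U_m=U_m'\times\{|\tau|<\tau_m\}$, with $U_m'$ connected, on which \eqref{prep} holds and $|\Im b_z|<\tau_m$. Take $z_j\to0$ with $z_j\notin\Sigma(p)$. Then $\Re b_{z_j}$ does not vanish on $U_m'$. Pass to a subsequence and, where necessary, change the signs of $t,\tau,\kappa,b$. We may then assume that $\Re b_{z_j}>0$ in every box. Thus $q_m=1/\kappa_0$ satisfies $\Re(q_mp)\ge0$ on $U_m$.

Let $\rho\in K\cap U_m\cap U_{m'}$. Both $q_mdp$ and $q_{m'}dp$ are purely imaginary at $\rho$, so $q_{m'}(\rho)/q_m(\rho)$ is real. Choose a vector $v$ with $q_m(\rho)dp(\rho)v=i$. On the segment $\rho+\theta v$, $|\theta|\le\theta_0$, we have $q_mp=i\theta+\OO(\theta^2)$, while $(p-z_j)/\kappa_{z_j}$ stays in the open right half-plane. The increment of $\arg(p-z_j)$ along the segment is therefore $\pi+\OO(\theta_0)+o(1)$ as $j\to\infty$. Computed in $U_{m'}$, it is $\pi\sgn(q_{m'}(\rho)/q_m(\rho))+\OO(\theta_0)+o(1)$. Hence the ratio is positive. We can now take $q=\bar p+\sum\chi_mq_m$, where $0\le\chi_m\in C_{\rm c}^\infty(U_m)$ and $\sum\chi_m=1$ near $K$.
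\end{proof}

In what follows $q$ is any function satisfying \eqref{q}. Then $f^{-1}(0)=K$, and $f$ is bounded below by a positive constant outside any neighborhood of $K$. Since $f\geq 0$ has bounded second derivatives, $\sqrt f$ is Lipschitz, and
\begin{equation}\label{sqrt}
|p|+|\nabla f|\le C\sqrt f,\qquad q\nabla p=i\nabla g+\OO(\sqrt f).
\end{equation}

An \emph{arc} $\gamma$ of a vector field is a compact piece of an integral curve. We denote its initial point, final point and duration by $\gamma^-$, $\gamma^+$ and $|\gamma|$, and we integrate over it with respect to time. A \emph{cycle} is a finite family of arcs $\gamma_j$ indexed by $\mathbb Z/m\mathbb Z$. Integrating $f+XG$ over a cycle of arcs of $X$, we get
\begin{equation}\label{cycle}
\Lambda(\epsilon)\sum_j|\gamma_j|\le\sum_j\int_{\gamma_j}f+\epsilon\sum_j|\gamma_j^+-\gamma_{j+1}^-|^\alpha .
\end{equation}

\begin{lemma}\label{lem:Lambda}
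We have $\epsilon/C\le\Lambda(\epsilon)\le C\epsilon^{2/(3-\alpha)}$. In particular \eqref{range} holds, and $\Lambda(\epsilon)=o(\ell)$.
\end{lemma}

\begin{proof}
On $K$, the field $H_{\Re(e^{-i\theta}p)}$ is a bounded multiple of $X$, by \eqref{sqrt}. So \eqref{nt} implies that $K$ contains no complete trajectory of $X$. Considering limit sets, we see that it contains no half trajectory either. By compactness, there are $t_0,c>0$ such that $t_0^{-1}\int_0^{t_0}f\circ\exp(tX)\,dt\ge c$ on $\RR^{2n}$. The function
\[
G_0=\int_0^{t_0}(1-t/t_0)\,f\circ\exp(tX)\,dt\in\CIb
\]
then satisfies $f+XG_0\ge c$. Thus $f+\theta XG_0\ge c\theta$ for $0\le\theta\le1$, which gives the lower bound.

On an arc of duration $t$ issuing from $K$ we have $f\le Ct^2$. By \eqref{cycle}, $\Lambda(\epsilon)\le C(t^2+\epsilon t^{\alpha-1})$, and we take $t=\epsilon^{1/(3-\alpha)}$. Finally, $2/(3-\alpha)>1/(2-\alpha)$.
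\end{proof}

The next lemma shows that the H\"older condition is the only real constraint on an escape function.

\begin{lemma}\label{lem:reg}
Let $Y$ be a real vector field and $F$ a real function, both bounded in $\CIb$. Let $G$ be a bounded continuous function such that $YG\ge F$ in the sense of distributions and
\[
|G(\rho)-G(\rho')|\le C(\epsilon|\rho-\rho'|^\alpha+\ell^2).
\]
Then there is a smooth $\widetilde G=G+\OO(\ell^2)$ with
\[
[\widetilde G]_\alpha\le C'\epsilon,\qquad|\nabla\widetilde G|\le C'\ell,\qquad|\nabla^2\widetilde G|\le C',\qquad Y\widetilde G\ge F-C'\ell^2 .
\]
If the hypotheses hold in an open set, the conclusion holds in any fixed relatively compact ball.
\end{lemma}

\begin{proof}
Put $\widetilde G=G*\chi_\ell$, where $\chi_\ell$ is a standard even nonnegative mollifier at scale $\ell$. On balls of radius $\ell$, the function $G$ oscillates by $\OO(\ell^2)$. This gives the bounds on the derivatives. The H\"older bound follows from the gradient bound if $|\rho-\rho'|\le\ell$, and from the hypothesis otherwise. The value of $Y\widetilde G-(YG)*\chi_\ell$ at $\rho$ is
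\[
\int\big(G(\rho')-G(\rho)\big)\Big((Y(\rho)-Y(\rho'))\cdot\nabla\chi_\ell(\rho-\rho')+\operatorname{div}Y(\rho')\,\chi_\ell(\rho-\rho')\Big)d\rho'=\OO(\ell^2).
\]
Since $\chi_\ell$ is even, $F*\chi_\ell=F+\OO(\ell^2)$, and the lemma follows.
\end{proof}

Let $P$ be as in \eqref{P} and let $G$ be admissible. By \eqref{sqrt},
\[
\Re(qp_G)=f+XG+\OO(\sqrt f\,|\nabla G|)\ge f/2+XG-C|\nabla G|^2 .
\]
Using \eqref{Tc} with $\psi=q$ for $p$, and \eqref{Ta} for $r$, we obtain
\begin{equation}\label{basic}
\Re\big(qT(P-z)u,Tu\big)_G\ge\big((f/2+XG-\Re(qz)-Cd_G^2)Tu,Tu\big)_G .
\end{equation}

\begin{prop}\label{prop:apriori}
There is $C>0$ with the following property. If $G$ is admissible and $f/2+XG\ge\mu\ge C(|z|+d_G^2)$ on $\RR^{2n}$, then $P-z$ is invertible and
\[
\|(P-z)^{-1}\|\le C\mu^{-1}e^{\osc G/h},\qquad\osc G=\sup G-\inf G.
\]
\end{prop}

\begin{proof}
By \eqref{basic}, $\mu\|u\|_G\le C\|(P-z)u\|_G$, so $\mu\|u\|\le Ce^{\osc G/h}\|(P-z)u\|$. Passing from $(p,q)$ to $(\bar p,\bar q)$ preserves $f$ and reverses $X$. The weight $-G$ therefore gives the same estimate for $P^*-\bar z$.
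\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\Lambda=\Lambda(\epsilon)$. Choose $G_1$ with $[G_1]_\alpha\le\epsilon$ and $f+XG_1\ge\Lambda/2$, normalized to vanish at a point of $K$. Let $\chi\in C_{\rm c}^\infty(\RR^{2n};[0,1])$ equal $1$ near $K$. Then $|\chi G_1|+[\chi G_1]_\alpha\le C\epsilon$. Since $f\geq c$ on the support of $1-\chi$, we also have $2f+X(\chi G_1)\ge\Lambda/2$. Now $\ell^2\ll\epsilon\le C\Lambda$, so Lemma \ref{lem:reg} gives $G_2$ with
\[
|G_2|+[G_2]_\alpha\le C\epsilon,\qquad|\nabla G_2|\le C\ell,\qquad|\nabla^2G_2|\le C,\qquad2f+XG_2\ge\Lambda/3 .
\]
For $0<\theta\le\theta_0$, with $\theta_0$ small, the weight $G=\theta G_2$ is admissible and satisfies
\[
f/2+XG\ge\theta\Lambda/3,\qquad\osc G\le C\theta\epsilon,\qquad\|\nabla G\|^2_{L^\infty}=o(\theta\Lambda).
\]
Take $\theta=C_1(h^\alpha+|z|/\Lambda)$ with $C_1$ large. This is at most $\theta_0$ when $|z|\le\Lambda/C$ with $C$ large. Since $h^\alpha\Lambda\ge h/C$, Proposition \ref{prop:apriori} applies with $\mu=\theta\Lambda/3$. As $\epsilon/h=h^{-\alpha}$, it gives \eqref{res}.
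\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We shall show that if no Gevrey perturbation has spectrum in a disc of radius $R$, then there is an escape function with gain $R/C$. The construction is local, and we first choose a convenient lower order term near a given point $\rho_0\in K$.

Multiply $p$ by a constant and $q$ by its inverse, and make an affine symplectic change of variables, so that $\rho_0=0$, $q(0)=1$ and $dg(0)=d\tau$. By the symplectic invariance of the Weyl quantization, this only affects the constants in our statements. Now \eqref{prep} holds with $\kappa_0(0)=1$. Write
\[
b_0=f_0+ig_0,\qquad E=\tau+g_0(t,w),\qquad Y=\partial_t+H_{g_0}.
\]
Then $qp=\tilde q\,(f_0+iE)$, where $\tilde q=q\kappa_0$ and $\tilde q(0)=1$. On $\{E=0\}$ we have $f=(\Re\tilde q)f_0$. Recall that $f_0$ is independent of $\tau$, that $\sqrt f$ is Lipschitz, and that $|E|\le C|p|\le C\sqrt f$. It follows that, near $\rho_0$,
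\begin{equation}\label{compare}
0\le f_0\le Cf,\qquad X=(\Re\tilde q)H_E+\OO(\sqrt f).
\end{equation}

Differentiating \eqref{prep} in the real $z$ direction at $\rho=0$, $z=0$, we find $\partial_zb_z(0)=-1$. Let $\chi(t,w)$ and $\tilde\chi(t,\tau,w)$ be Gevrey-$s$ cutoffs with values in $[0,1]$, with small supports, and equal to $1$ near the origin. Set
\[
b=\chi b_{-\epsilon}+(1-\chi)\epsilon,\qquad\kappa=\tilde\chi\kappa_{-\epsilon},\qquad a=i\tau+b,
\]
and replace $b_0$ by $\chi b_0$, so that $f_0\geq0$, $g_0$, $E$ and $Y$ are globally defined. Then $b$ and $\kappa$ are bounded in $\GG$, and
\begin{equation}\label{b}
\Re b\ge f_0+\epsilon/2,\qquad b=b_0+\OO(\epsilon)\ \text{ in }\CIb .
\end{equation}
The model operator is $A=a^w=h\partial_t+B(t)$, where $B(t)=b(t,\cdot)^w$ acts on $L^2(\RR^{n-1})$. (When $n=1$ this space is $\CC$ and the variable $w$ is absent.) By \eqref{Tc} with $G=0$, we have $\Re B(t)\ge\epsilon/4$. Hence $A$ is invertible, $\|A^{-1}\|\le4/\epsilon$, and $A^{-1}$ is obtained by solving the evolution equation forward in time.

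Write $\kappa^wA=(\kappa a+hr_0)^w$. We claim that $r_0$ is bounded in $\GG$ and converges uniformly as $h\to0$. The contribution of $i\tau$ to $r_0$ is a constant multiple of $\partial_t\kappa$. The Fourier transform of the contribution of $b$ is a constant multiple of
\[
\int h^{-1}\big(e^{\frac{ih}2\eta'\cdot J\eta}-1\big)\,\widehat\kappa(\eta-\eta')\,\widehat b(d\eta'),
\]
up to the sign in the exponent. The first factor is bounded by $|\eta'||\eta-\eta'|$. Both $\widehat\kappa$ and the measure $\widehat b$ integrate $\exp(c|\eta|^\alpha)$ uniformly in $h$, since $\kappa$ and $b-\epsilon$ are compactly supported Gevrey functions of their variables. The claim follows. We define
\begin{equation}\label{P0}
P_0=p^w+hr_0^w,\qquad\text{so that}\qquad P_0+\epsilon=\kappa^wA+r_1^w,
\end{equation}
where $r_1=p+\epsilon-\kappa a$ is bounded in $\GG$ and vanishes near $\rho_0$. Choose balls $V_0\Subset V_1\Subset V_2\Subset V_3$ about $\rho_0$, with $r_1=0$ and $|q-1|\le1/10$ on $V_3$. Let $\chi_1\in\CIb(\RR^{2n};[0,1])$ vanish on $V_1$ and equal $1$ outside $V_2$.

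\begin{prop}\label{prop:local}
There are $L,C>0$ and a neighborhood $V$ of $\rho_0$ with the following property. Let $M$ be sufficiently large, $h<h_0(M)$ and $R=M\Lambda(\epsilon)$. Suppose that
\begin{equation}\label{H}
\sigma(P_0+hr^w)\cap\{|z|<R\}=\emptyset\quad\text{whenever }\|r\|_{s,L}\le h .
\end{equation}
Then there is $G\in C^\infty(V;\RR)$ such that $|G|+[G]_\alpha\le C\epsilon$ and $Cf+XG\ge R/C$ on $V$.
\end{prop}

The proof takes four lemmas. We take $L$ from Lemma \ref{lem:coh}(c), for a small $\delta_1\in(0,1]$ to be fixed below, and we assume \eqref{H}. The constants $c$ and $C$ in these lemmas are independent of $M$ and $\delta_1$, provided that $h$ is small in terms of both. By Lemma \ref{lem:Lambda}, $R=o(\ell)$ and $R\ge M\epsilon/C\geq8\epsilon$. In the rest of the section $x$ and $y$ denote points of phase space, and for $|z|<R$ we put
\[
\cR(z)=(P_0-z)^{-1},\qquad k_z(y,x)=\langle\cR(z)\phi_x,\phi_y\rangle .
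\]

\begin{lemma}\label{lem:cyc}
Let $|z|<R$ and $m\le h^{-n-1}$. For all points $x_j,y_j$, $j\in\mathbb Z/m\mathbb Z$, we have
\begin{equation}\label{cyc}
h\sum_j\log|k_z(y_j,x_j)|\le\sum_j\big(\delta_1\epsilon|y_j-x_{j+1}|^\alpha+2\ell^2\big).
\end{equation}
Moreover,
\begin{equation}\label{glob}
\|\cR(z)\|\le e^{C\delta_1\epsilon/h}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_j=\exp((\delta_1\epsilon|y_j-x_{j+1}|^\alpha+\ell^2)/h)$ and consider the matrix $\mathcal M_{ij}=k_z(y_i,x_{j+1})/\omega_j$. Let $\lambda$ be the geometric mean of the numbers $|\mathcal M_{j,j-1}|$. It suffices to show that $\lambda\le e^{\ell^2/h}$, and we may assume that $\lambda>0$.

Choose $|v_j|>0$ with $|\mathcal M_{j,j-1}||v_{j-1}|=\lambda|v_j|$, and give the $v_j$ independent, uniformly distributed arguments. Conditioning on all arguments except that of $v_{j-1}$, we see that $|(\mathcal Mv)_j|<\lambda|v_j|/(2m)$ has probability at most $1/(4m)$. So the arguments can be chosen in such a way that $D_j=v_j/(\mathcal Mv)_j$ satisfies $|D_j|\le2m/\lambda$ for all $j$. Set
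\[
u=\cR(z)\sum_j\frac{v_j}{\omega_j}\phi_{x_{j+1}},\qquad Q=\sum_j\frac{D_j}{\omega_j}\langle\,\cdot\,,\phi_{y_j}\rangle\phi_{x_{j+1}} .
\]
Then $\langle u,\phi_{y_j}\rangle=(\mathcal Mv)_j\ne0$, and hence $u\neq0$ and $(P_0-Q-z)u=0$. By Lemma \ref{lem:coh}(c), the symbol of $Q$ has norm $\|\cdot\|_{s,L}$ at most $Cm^2/\lambda$. Now \eqref{H} forces $\lambda\le Cm^2h^{-2}\le e^{\ell^2/h}$, which proves \eqref{cyc}.

Let $\Omega$ be an open ball containing $K$. By \eqref{Tb} with $G=0$, we have $\|u\|\le C\|(P_0-z)u\|+C\|\one_\Omega Tu\|$, and similarly for the adjoint. Therefore
\[
\|\cR(z)\|\le C+C\|\one_\Omega T\cR(z)\|\le C+C\|\one_\Omega T\cR(z)T^*\one_\Omega\|.
\]
The kernel of the last operator is $(2\pi h)^{-n}k_z(y,x)$ on $\Omega\times\Omega$. So \eqref{glob} follows from \eqref{cyc} with $m=1$.
\end{proof}

The next lemma will show that, on one side of the disc, the resolvent damps wave packets as they move along the flow.

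\begin{lemma}\label{lem:good}
There is $c>0$ such that the following holds if $\delta_1$ is small. Let $z=-\epsilon$ or $|z+R/2|\le R/4$. Suppose that $2G$ is admissible, $G=\OO(\ell^2)$ and $|\nabla G|\le c|z|$. Then
\[
|\langle\cR(z)v,\phi_y\rangle|\le e^{(3\ell^2+G(y))/h}\|v\|_G,\qquad y\in V_1,\ v\in L^2 .
\]
\end{lemma}

\begin{proof}
Let $u=\cR(z)v$ and $G'=G+\delta_2\epsilon\chi_1$. If $c$ and $\delta_2$ are small, then $G'$ is admissible and $|XG'|+Cd_{G'}^2\le|z|/4$. On $V_2$ we have $-\Re(qz)\ge|z|/2$. Thus \eqref{basic} gives
\[
\|u\|_{G'}\le C|z|^{-1}\|v\|_{G'}+C\|\one_{V_2^c}Tu\|_{G'} .
\]
By \eqref{glob}, the last term is at most $\exp((C\delta_1\epsilon-\delta_2\epsilon+\OO(\ell^2))/h)\|v\|_G$. For small $\delta_1$ we get $\|u\|_{G'}\le C\epsilon^{-1}\|v\|_G$. We conclude by \eqref{coh}, since $G'(y)=G(y)$.
\end{proof}

We next need a lower bound for propagation. From now on, arcs are arcs of $Y$, which we identify with their lifts $\gamma(t)=(t,-g_0(t,w(t)),w(t))$ to the hypersurface $\{E=0\}$.

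\begin{lemma}\label{lem:model}
Let $\gamma$ be an arc in $V_0$ with $\int_\gamma(f_0+\epsilon)\le\ell^2$. Then there are points $x,y$ such that
\[
|x-\gamma^-|+|y-\gamma^+|\le C\ell,\qquad|\langle A^{-1}\phi_x,\phi_y\rangle|\ge e^{-C\ell^2/h}.
\]
\end{lemma}

\begin{proof}
Let $[t_0,t_1]$ be the parameter interval of $\gamma$. Its length is at most $\ell^2/\epsilon=o(1)$. Let $u(t)\in L^2(\RR^{n-1})$ solve $h\partial_tu+B(t)u=0$ on $[t_0,t_1]$, with $u(t_0)=\phi_{w(t_0)}$. Then $\|u(t)\|\le1$. We write $T'$ for the FBI transform on $\RR^{n-1}$.

\emph{Step 1: concentration.} Given $M_1$, take $N$ large and consider the admissible weights
\[
G_t(w)=-(M_1+3)\ell^2\,\zeta\big(|w-w(t)|/(N\ell)\big).
\]
Since $\Re b\ge0$, we have $\Re b+\nabla\Re b\cdot\nabla G_t\ge-C\ell^2$. With \eqref{b}, this gives
\[
\partial_tG_t+\Re b_{G_t}\ge\big(H_{g_0}(t,w)-H_{g_0}(t,w(t))\big)\cdot\nabla G_t-C\ell^2\ge-CN\ell^2 .
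\]
By \eqref{Tc}, $h\frac d{dt}\|u(t)\|^2_{G_t}\le CN\ell^2\|u(t)\|^2_{G_t}$. As $t_1-t_0=o(1)$, Gronwall's lemma and \eqref{coh} give $\|u(t)\|_{G_t}\le e^{3\ell^2/h}$. Hence
\begin{equation}\label{conc}
\|\one_{\{|w-w(t)|\ge2N\ell\}}T'u(t)\|\le e^{-M_1\ell^2/h}.
\end{equation}

\emph{Step 2: lower bound for the norm.} We have $\Re b(t,w)\le2f_0(\gamma(t))+C|w-w(t)|^2+C\epsilon$, and $N^2\ell^2\le\epsilon$ for small $h$. By \eqref{Tc} with $G=0$ and \eqref{conc},
\[
-\frac h2\frac d{dt}\|u\|^2=\Re\langle Bu,u\rangle\le C_1\big(f_0(\gamma(t))+\epsilon\big)\|u\|^2+Ce^{-2M_1\ell^2/h},
\]
where $C_1$ is independent of $M_1$ and $N$. Fix $M_1=2C_1+1$. Gronwall's lemma and the hypothesis on $\gamma$ yield
\begin{equation}\label{low}
\|u(t)\|^2\ge\tfrac12e^{-2C_1\ell^2/h},\qquad t_0\le t\le t_1 .
\end{equation}

\emph{Step 3: localized test functions.} Let $\chi_2\in C_{\rm c}^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$. If $[t_*-N\ell,t_*+N\ell]\subset[t_0,t_1]$, define $v=v_{t_*}\in L^2(\RR^n)$ by
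\[
v(t)=\chi_2\big((t-t_*)/(N\ell)\big)\,e^{-(t-t_*)^2/2h}\,u(t).
\]
Then $\|v\|\le1$. We claim that, for $N$ large,
\begin{equation}\label{loc}
\|\one_{\{|\rho-\gamma(t_*)|\ge CN\ell\}}Tv\|\le Ce^{-M_1\ell^2/h}.
\end{equation}
The transform $T$ is the tensor product of $T'$ and the FBI transform in $t$. So the localization in $w$ follows from \eqref{conc}, and that in $t$ follows from the support of $v$ and the Gaussian decay of the kernel. It remains to localize $E$. We have
\[
\|(A+t-t_*)v\|\le Ce^{-N^2\ell^2/8h},\qquad|a+t-t_*|\ge|E|-C\epsilon .
\]
Apply \eqref{Tb} to the symbol $a+t-t_*$, with $G=-(M_1+1)\ell^2\zeta(|E|/(N\ell))$. For large $N$ we get
\[
\tfrac12N\ell\,\|\one_{\{|E|\ge N\ell\}}Tv\|_G\le1+C\ell\|v\|_G,
\]
with $C$ independent of $N$. Since $G=0$ where $|E|\le N\ell$, it follows that $\|v\|_G\le C/\ell$. This gives the required bound on $\{|E|\ge2N\ell\}$ and proves \eqref{loc}. We now fix $N$.

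\emph{Step 4: conclusion.} Suppose that $t_1-t_0\ge4N\ell$, and put $v_-=v_{t_0+N\ell}$ and $v_+=v_{t_1-N\ell}$. For $t_0+2N\ell\le t\le t_1$, Duhamel's formula gives
\[
(A^{-1}v_-)(t)=c_hu(t),\qquad c_h=h^{-1}\int\chi_2(t'/(N\ell))\,e^{-t'^2/2h}\,dt'\asymp h^{-1/2}.
\]
Therefore $\langle A^{-1}v_-,v_+\rangle\ge ce^{-2C_1\ell^2/h}$, by \eqref{low}. By \eqref{loc}, replacing $v_\pm$ with $T^*\one_{\{|\rho-\gamma^\pm|\le C\ell\}}Tv_\pm$ causes an error $\OO(\epsilon^{-1})e^{-M_1\ell^2/h}$, which is negligible. The lemma then follows from \eqref{expand}.

If $t_1-t_0<4N\ell$, take $x=y=\gamma^-$ and let $v=A^{-1}\phi_x$. Then $1=\langle v,A^*\phi_x\rangle\le C\|v\|$, and so $\Re\langle v,\phi_x\rangle=\Re\langle v,Av\rangle\ge\epsilon\|v\|^2/4\ge c\epsilon$.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $\delta_1$ is small, Lemma \ref{lem:model} also holds with $\cR(-\epsilon)$ in place of $A^{-1}$.
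\end{lemma}

\begin{proof}
Let $x,y$ be given by Lemma \ref{lem:model}, and let $u=A^{-1}\phi_x$. For $G=-\delta_2\epsilon\chi_1$ with $\delta_2$ small, we have $\Re a_G\ge\epsilon/3$. By \eqref{Tc} and \eqref{coh}, $\|u\|_G\le C\epsilon^{-1}\|\phi_x\|_G\le e^{3\ell^2/h}$. Hence $\|\one_{V_2^c}Tu\|\le e^{-c\epsilon/h}$. Together with \eqref{expand} and Lemma \ref{lem:coh}(b), this gives $\|r_1^wu\|\le e^{-c\epsilon/h}$ for a smaller $c$. If $\delta_1$ is small, \eqref{P0} and \eqref{glob} imply that
\[
u=\cR(-\epsilon)\kappa^w\phi_x+\OO(e^{-c\epsilon/2h}).
\]
Since $\ell^2\ll\epsilon$, we obtain $|\langle\kappa^w\phi_x,\cR(-\epsilon)^*\phi_y\rangle|\ge\frac12e^{-C\ell^2/h}$. Lemma \ref{lem:good} with $G=0$ gives $\|\cR(-\epsilon)^*\phi_y\|\le e^{3\ell^2/h}$. By Lemma \ref{lem:coh}(a) with $M_1$ large, we may therefore replace $\kappa^w\phi_x$ by its part localized in a ball of radius $\OO(\ell)$ about $x$. By \eqref{expand}, this ball contains a point $x'$ with $|k_{-\epsilon}(y,x')|\ge e^{-C'\ell^2/h}$.
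\end{proof}

We now fix $\delta_1$, and hence $L$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
We first show that there is $C_2$, independent of $M$, such that with $\mu=R/C_2$ every cycle of $m_0\le\ell^{-2n}$ arcs in $V_0$ satisfies
\begin{equation}\label{nogain}
\sum_j\int_{\gamma_j}(\mu-f_0)\le\sum_j\big(\epsilon|\gamma_j^+-\gamma_{j+1}^-|^\alpha+\ell^2\big).
\end{equation}
Whatever the value of $C_2$, we have $\mu\ge\epsilon$ for large $M$. Put
\[
\mathsf t=\sum_j|\gamma_j|,\qquad \mathsf f=\sum_j\int_{\gamma_j}f_0,\qquad S=\epsilon\sum_j|\gamma_j^+-\gamma_{j+1}^-|^\alpha .
\]
Subdivide the arcs so that $\int(f_0+\mu)\le\ell^2$ on each piece. This does not change $\mathsf t$, $\mathsf f$ or $S$. It can be done with $m$ pieces, still denoted by $\gamma_j$, where
\begin{equation}\label{count}
m\ell^2\le m_0\ell^2+\mathsf f+\mu\mathsf t .
\end{equation}
In particular $m\le C\ell^{-2n-2}\le h^{-n-1}$. Let $x_j,y_j$ be the points associated with $\gamma_j$ by Lemma \ref{lem:transfer}. The function
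\[
\Phi(z)=h\sum_j\log|k_z(y_j,x_j)|
\]
is subharmonic in $|z|<R$. Lemmas \ref{lem:transfer} and \ref{lem:cyc}, with $\epsilon\ell^\alpha=\ell^2$, give
\begin{equation}\label{Phi1}
\Phi(-\epsilon)\ge-Cm\ell^2,\qquad\Phi(z)\le S+Cm\ell^2\quad\text{for }|z|<R .
\end{equation}

Let $|z+R/2|\le R/4$. Put $t_\mu=\ell^2/\mu$, so that $|\gamma_j|\le t_\mu$ and $\ell\ll t_\mu$. Choose a real $\chi_3\in C^\infty_{\rm c}(\RR)$ with $\chi_3(\theta)=\theta$ on $[-2,2]$, and for each $j$ consider
\[
G=-cRt_\mu\,\chi_3\big((t-t(\gamma_j^-))/t_\mu\big).
\]
We have $G=\OO(\ell^2)$, $[G]_\alpha=\OO(\ell^2t_\mu^{-\alpha})=o(\epsilon)$, $|\nabla G|\le CcR=o(\ell)$ and $|\nabla^2G|=\OO(R\mu/\ell^2)=o(1)$. For small $c$, Lemma \ref{lem:good} and \eqref{coh} therefore give
\[
h\log|k_z(y_j,x_j)|\le6\ell^2+G(y_j)-G(x_j)\le7\ell^2-cR|\gamma_j| .
\]
Thus $\Phi\le7m\ell^2-cR\mathsf t$ on the disc $|z+R/2|\le R/4$. The harmonic measure of this disc in $|z|<R$ is bounded below at all points with $|z|\le R/8$. By the two constants theorem and \eqref{Phi1}, we get $\Phi(-\epsilon)\le S+Cm\ell^2-c'R\mathsf t$. Comparing with the lower bound in \eqref{Phi1} and using \eqref{count}, we find
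\[
R\mathsf t\le C_3\big(S+m_0\ell^2+\mathsf f+\mu\mathsf t\big),
\]
where $C_3$ is independent of $M$ and $C_2$. The choice $C_2=2C_3$ gives \eqref{nogain}.

We now turn \eqref{nogain} into an escape function. Let $U\subset V_0\cap\{E=0\}$ be a small closed flow box for $Y$ centered at $\rho_0$. Choose an $\ell$-dense subset $\Gamma\subset U$ with at most $\ell^{-2n}$ points. For $x,y\in\Gamma$ put
\[
I(x,y)=\sup_\gamma\Big(\int_\gamma(\mu-f_0)-\epsilon|x-\gamma^-|^\alpha-\epsilon|\gamma^+-y|^\alpha\Big)-\ell^2,
\]
where $\gamma$ runs over the arcs in $U$, including those reduced to a point. By \eqref{nogain} and the triangle inequality for $|\cdot|^\alpha$, the sum of $I$ along a closed path in $\Gamma$ without repeated vertices is nonpositive. The same is then true of every closed path. Hence the supremum $G_\Gamma(y)$ of the sums of $I$ along paths ending at $y$ is finite, and it satisfies $G_\Gamma(y)\ge G_\Gamma(x)+I(x,y)$. For $\rho\in U$ define
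\[
G_U(\rho)=\sup\Big\{G_\Gamma(x)-\epsilon|x-\gamma^-|^\alpha+\int_\gamma(\mu-f_0)\ :\ x\in\Gamma,\ \gamma\subset U,\ \gamma^+=\rho\Big\}.
\]
This function is continuous. Extending arcs forward shows that $G_U(\gamma^+)-G_U(\gamma^-)\ge\int_\gamma(\mu-f_0)$ for every arc in $U$, so $YG_U\ge\mu-f_0$ in the sense of distributions. For every $y\in\Gamma$ we have
\[
G_\Gamma(y)-\epsilon|\rho-y|^\alpha\le G_U(\rho)\le G_\Gamma(y)+\epsilon|\rho-y|^\alpha+\ell^2 .
\]
Taking $y$ within distance $\ell$ of $\rho'$, we get $G_U(\rho)-G_U(\rho')\le\epsilon|\rho-\rho'|^\alpha+3\ell^2$.

Apply Lemma \ref{lem:reg} in the variables $(t,w)$ and subtract a constant. In a fixed neighborhood of the origin we obtain a smooth function $G(t,w)$ with
\[
|G|+[G]_\alpha\le C\epsilon,\qquad|\nabla G|\le C\ell,\qquad H_EG=YG\ge\mu-f_0-C\ell^2 .
\]
Finally, \eqref{compare} gives $XG\ge\mu/2-Cf-C\ell\sqrt f-C\ell^2\ge\mu/3-C'f$ near $\rho_0$.
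\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Cover $K$ by finitely many of the neighborhoods in Proposition \ref{prop:local}. Let $\chi_j\geq0$ be subordinate cutoffs, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ near $K$. Suppose that, for some $h<h_0(M)$, condition \eqref{H} holds for each of the corresponding operators $P_0$. Let $G_j$ be the local escape functions and put $G=\sum\chi_jG_j$. Then
\[
[G]_\alpha\le C\epsilon,\qquad Cf+XG\ge R/C-C\epsilon\quad\text{on }\RR^{2n}.
\]
Dividing $G$ by a constant, we deduce from \eqref{Lambda} that $M\Lambda(\epsilon)=R\le C(\Lambda(\epsilon)+\epsilon)$, with $C$ independent of $M$. For large $M$ this contradicts Lemma \ref{lem:Lambda}. Fix such an $M$. Then, for every small $h$, condition \eqref{H} fails for one of our finitely many operators. This proves the first assertion, with $r(\cdot;h)$ equal to one of the symbols $r_0$ plus a symbol of norm at most $h$.

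For the second assertion, choose $h_j\to0$ along which the same neighborhood occurs. Then $r(\cdot;h_j)$ converges uniformly and is bounded for some norm $\|\cdot\|_{s,L}$. By interpolation, it converges for $\|\cdot\|_{s,2L}$. After passing to a subsequence, we can write
\[
r(\cdot;h_j)=r_\infty+2^{-j-1}u_j,\qquad\|u_j\|_{s,2L}\le1 .
\]
For sequences $\omega=(\omega_j)$ of complex numbers with $|\omega_j|\le2$, the symbols $r_\omega=r_\infty+\sum_j2^{-j}\omega_ju_j$ form a bounded subset of $\GG$. By Theorem \ref{thm1}, there is $C$ such that for large $j$ the lower semicontinuous function
\[
\Theta_j(\omega)=\log\Big(C\dist\big(0,\sigma(p^w+h_jr_\omega^w)\big)/\Lambda_{h_j}\Big)
\]
is nonnegative. Up to a constant, $-\Theta_j$ is the logarithm of the spectral radius of $(p^w+h_jr_\omega^w)^{-1}$. By Vesentini's theorem \cite{Ve}, the logarithm of the spectral radius of a holomorphic family of operators is subharmonic. So $\Theta_j$ is superharmonic on complex lines.

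Let $e_j$ be the $j$th unit sequence, so that $\Theta_j(e_j/2)\le C'$. The Poisson kernel of the unit disc at the point $1/2$ is at least $1/3$. Hence the mean of $\Theta_j(\omega_je_j)$ over $|\omega_j|=1$ is at most $3C'$. Now apply the mean value inequality on the lines $\lambda\mapsto\omega_je_j+\lambda(\omega-\omega_je_j)$, and integrate over the infinite torus with respect to Haar measure. We obtain $\int\Theta_j\,d\omega\le3C'$. By Fatou's lemma, $\liminf_j\Theta_j(\omega)<\infty$ for almost every $\omega$. For such an $\omega$, the symbol $r=r_\omega$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Recall that $\nu=1-\alpha$ and $\epsilon=h^\nu$. Part (i) follows from Lemma \ref{lem:Lambda} and from \eqref{cycle} applied to a single fixed arc in $K$.

Assume that $k<\infty$. From some point of $K$ there issue arcs of any small duration $t$ on which $f\le Ct^k$. By \eqref{cycle}, $\Lambda(\epsilon)\le C(t^k+\epsilon t^{-\nu})$. The choice $t=\epsilon^{1/(k+\nu)}$ gives the upper bounds in (ii) and (iii).

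For the lower bounds, fix a nondecreasing $\psi\in\CIb(\RR;\RR)$ with $\psi'=1$ on $[-1,1]$, and put $\psi_\lambda(u)=\lambda\psi(u/\lambda)$ for $0<\lambda\le1$. If $F$ is real and Lipschitz, then
\begin{equation}\label{psi}
|\psi_\lambda(F)|\le C\lambda,\qquad[\psi_\lambda(F)]_\alpha\le C\lambda^\nu .
\end{equation}

\medskip
To prove (ii), we use a truncated sum of products of consecutive brackets, of the kind familiar from hypocoercivity \cite{Vi}. Let $F_j=X^jf$. There is $\lambda_k\in(0,1]$ such that $\max_{1\le j\le k}|F_j|>\lambda_k$ in a neighborhood of $K$. For small $\mu>0$, define $\lambda_{k-1},\dots,\lambda_1$ by $\lambda_j^\nu=\mu^\vartheta\lambda_{j+1}^2$. The definition of $\vartheta$ is such that $\lambda_1\asymp\mu^{1/2}$. Set
\[
G=\mu\sum_{j=1}^{k-1}\lambda_{j+1}^{-2}\,F_{j+1}\,\psi_{\lambda_j}(F_j).
\]
By \eqref{psi}, we have $[G]_\alpha\le C\mu^{1+\vartheta}$ and
\[
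XG\ge\mu\sum_{j=1}^{k-1}\lambda_{j+1}^{-2}F_{j+1}^2\,\one_{\{|F_j|\le\lambda_j\}}-C\mu^{1+\vartheta}.
\]
At a given point, consider the smallest $j\le k$ with $|F_j|>\lambda_j$. If $j=1$, then $f\ge cF_1^2\ge c\mu$ by \eqref{sqrt}. If $j>1$, the last sum is at least $1$. If there is no such $j$, the point lies outside a fixed neighborhood of $K$, and $f\ge c$. In all cases $f+XG\ge c\mu$. Taking $\mu$ to be a small multiple of $\epsilon^{1/(1+\vartheta)}$ proves (ii).

\medskip
We turn to (iii), and first check its hypothesis in the two cases mentioned. If $k=2$, a small multiple of $Xf$ can serve as $\varphi$, by \eqref{sqrt}. If $n=1$, take coordinates $(t,g)$ centered at the given point of $K$, in which $X=\partial_t$. Since $\sqrt f$ is Lipschitz and $|g|\le C\sqrt f$, we have $c|t|^k\le f(t,0)\le Cf(t,g)$. So a small multiple of $t$ will do.

Now let $\varphi_j$ be finitely many such functions whose domains cover $K$. Let $\chi_j\ge0$ be subordinate cutoffs with $\sum\chi_j=1$ near $K$. For small $\mu$, put $\lambda=\mu^{1/k}$ and
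\[
G=\mu\sum_j\chi_j\,\psi_\lambda(\varphi_j).
\]
Then $XG\ge c\mu\sum_j\chi_j\one_{\{|\varphi_j|\le\lambda\}}-C\mu\lambda$, while $f\ge\mu$ where $|\varphi_j|>\lambda$. Therefore
\begin{gather*}
f/2+XG\ge c\mu,\qquad\osc G\le C\mu^{1+1/k},\qquad[G]_\alpha\le C\mu^{1+\nu/k},\\
|\nabla G|\le C\mu,\qquad|\nabla^2G|\le C\mu^{1-1/k}.
\end{gather*}
Taking $\mu=c\epsilon^{k/(k+\nu)}$ gives the lower bound on $\Lambda$. For $\mu\le c\epsilon^{k/(k+\nu)}$ with $c$ small, the weight $G$ is admissible, since $\mu=o(\ell)$. We have $h^{k/(k+1)}\ll\epsilon^{k/(k+\nu)}$. So for $|z|<\Lambda_h/C$ we may apply Proposition \ref{prop:apriori} to the weight with $\mu=C_1(|z|+h^{k/(k+1)})$, where $C_1$ is large. This yields \eqref{sj} and completes the proof of Theorem \ref{thm3}.

\begin{remark}\label{rem:ex}
The additional hypothesis in (iii) cannot be dropped. Let $n=2$ and $p=p_0/(1+p_0)$, where $p_0=i\xi_1+\xi_2^2+W(x)$. We may take $z_0=0$ and $q=1$, and on $\{\xi_1=0\}$ the field $X$ is a positive multiple of $\partial_{x_1}$. For $W=x_1^4+x_2^2$, part (iii) applies with $k=4$ and gives $\Lambda(\epsilon)\asymp\epsilon^{1/(1+\nu/4)}$.

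For $W=(|x|^2-1)^2$, the set $K$ is a circle and again $k=4$. Let $\mu$ be small and let $t=\mu^{\nu/(2+2\nu)}\ge\mu^{1/4}$. Starting from $x=(0,1)$, follow the circle over a length $t$, using arcs of $X$ of duration $\asymp\sqrt\mu/t$ separated by jumps of length $\OO(\sqrt\mu)$. Close the cycle with one jump of length $\OO(t)$. On these arcs $f=\OO(\mu)$, so \eqref{cycle} gives
\[
\Lambda(\epsilon)\le C\big(\mu+\epsilon t\mu^{-\nu/2}+\epsilon t^{-\nu}\big)=C\big(\mu+2\epsilon\mu^{-\vartheta'}\big),\qquad\vartheta'=\frac{\nu^2}{2+2\nu}<\frac\nu4 .
\]
Hence $\Lambda(\epsilon)\le C\epsilon^{1/(1+\vartheta')}\ll\epsilon^{1/(1+\nu/4)}$. The two symbols have the same type, but their optimal radii differ by a power of $h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} M. D. Bronshtein, \emph{Division with a remainder in spaces of smooth functions}, Trans. Moscow Math. Soc. \textbf{52} (1990), 109--138.

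\bibitem{Da} E. B. Davies, \emph{Pseudo-spectra, the harmonic oscillator and complex resonances}, Proc. Roy. Soc. London Ser. A \textbf{455} (1999), 585--599.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. \textbf{57} (2004), 384--415.

\bibitem{FP} A. Fathi and P. Pageault, \emph{Aubry--Mather theory for homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1187--1207.

\bibitem{HLSZ1} M. Hitrik, R. Lascar, J. Sj\"ostrand and M. Zerzeri, \emph{Semiclassical Gevrey operators in the complex domain}, Ann. Inst. Fourier \textbf{73} (2023), 1269--1318.

\bibitem{HLSZ2} M. Hitrik, R. Lascar, J. Sj\"ostrand and M. Zerzeri, \emph{Semiclassical Gevrey operators and magnetic translations}, J. Spectr. Theory \textbf{12} (2022), 53--82.

\bibitem{Ma} A. Martinez, \emph{An introduction to semiclassical and microlocal analysis}, Springer, New York, 2002.

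\bibitem{Ro1} M. Rouleux, \emph{Resonances for a semi-classical Schr\"odinger operator near a non trapping energy level}, Publ. Res. Inst. Math. Sci. \textbf{34} (1998), 487--523.

\bibitem{Ro2} M. Rouleux, \emph{Absence of resonances for semiclassical Schr\"odinger operators with Gevrey coefficients}, Hokkaido Math. J. \textbf{30} (2001), 475--517.

\bibitem{Ru} S. M. Rump, \emph{Perron--Frobenius theory for complex matrices}, Linear Algebra Appl. \textbf{363} (2003), 251--273.

\bibitem{Sj} J. Sj\"ostrand, \emph{Resolvent estimates for non-selfadjoint operators via semigroups}, in: Around the research of Vladimir Maz'ya III, Springer, New York, 2010, 359--384; arXiv:0906.0094.

\bibitem{Ve} E. Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.

\bibitem{Vi} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no. 950.

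\bibitem{Xi} H. Xiong, \emph{Boundary spectral estimates for semiclassical Gevrey operators}, J. Spectr. Theory \textbf{15} (2025), 1503--1522; arXiv:2408.09098.

\end{thebibliography}

\end{document}
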